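# The singular instanton Frøyshov invariant of an arbitrary knot in a homology sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echeverria's splitting formula expresses the singular Furuta–Ohta invariant of a torus as a Lefschetz number corrected by a Frøyshov invariant $h(Y,K,\alpha)$. A formula for this correction was known only for null-homotopic knots. We prove that $h(Y,K,\alpha)=4h(Y)-\frac12\sigma_K(e^{4\pi i\alpha})$ for every knot in every integer homology sphere. This removes the null-homotopy hypothesis from theorems of Daemi–Scaduto and of Daemi–Imori–Sato–Scaduto–Taniguchi, and it determines Echeverria's Frøyshov invariant of tori.

## 1. Introduction

Fix $\alpha\in\mathbb Q\cap(0,\frac12)$ and put $\omega=e^{4\pi i\alpha}$. A *pair* $(Y,K)$ is an oriented knot in an oriented integer homology sphere with $\Delta_K(\omega)\ne0$. For a Seifert matrix $A$, call $(1-\omega)A+(1-\bar\omega)A^T$ the *Hermitian form* of the Seifert surface. Its signature is the Tristram–Levine signature $\sigma(K)=\sigma_K(\omega)$.

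Let $P=\Sigma(2,3,5)$ be $-1$ surgery on the left-handed trefoil. Let $h(Y)$ be Frøyshov's instanton invariant [F1], normalized by $h(P)=1$.

Echeverria [E] defined Floer groups $HI(Y,K,\alpha)$ and $HI_{red}(Y,K,\alpha)$ over a Novikov field with variable $t$, and the invariant
$$h(Y,K,\alpha)=\chi(HI_{red})-\chi(HI).$$
Suppose a torus $(X,\mathcal T)$ is obtained by closing up an $\alpha$-admissible self-concordance $(W,\Sigma)$ of $(Y,K)$. His splitting theorem says
$$\sum_k D_0(X,\mathcal T,\alpha,k)\,t^{-k(1-4\alpha)}=2\operatorname{Lef}\big(HI_{red}(W,\Sigma,\alpha)\big)-2h(Y,K,\alpha).\tag{1}$$
The term $k=0$ is the singular Furuta–Ohta invariant $\lambda_{FO}(X,\mathcal T,\alpha)$. He also showed that $h(X,\mathcal T,\alpha):=h(Y,K,\alpha)$ is an invariant of the torus.

### Previous results

The formula $h(Y,K,\alpha)=4h(Y)-\frac12\sigma(K)$ was proved

- by Daemi and Scaduto for $\alpha=\frac14$, with local coefficients, when $K$ is null-homotopic [DS2, Theorem 7];
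- by Imori for all rational $\alpha$ when $Y=S^3$ [I];
- by Daemi, Imori, Sato, Scaduto and Taniguchi for general $\alpha$ when $K$ is null-homotopic [DISST, Proposition 7.9].

The last is the best result I know of. These proofs unknot $K$ by crossing changes, following Kronheimer [Kr], so they cannot leave the homotopy class of $K$. They therefore omit knots in every homology sphere other than $S^3$.

On the other side of (1), Ma [M] identified $\lambda_{FO}(X,\mathcal T,\alpha)-8\lambda_{FO}(X)$ with Ruberman's torus signature [R], under a homological hypothesis. This does not separate the two terms on the right of (1).

### New results

At $\alpha=\frac14$ Echeverria's coefficient system is trivial. For that value only, $h(Y,K,\frac14)$ will mean the Daemi–Scaduto invariant with local coefficients over $\mathbb Z[U^{\pm1},T^{\pm1}]$. With trivial coefficients the formula already fails for the trefoil [DS2].

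**Theorem A.** *For every $\alpha\in\mathbb Q\cap(0,\frac12)$ and every pair $(Y,K)$,*
$$h(Y,K,\alpha)=4h(Y)-\tfrac12\sigma_K(e^{4\pi i\alpha}).$$

In particular, $h(Y,K,\alpha)$ does not depend on the cone angle used to define it, as Echeverria expected.

**Corollary B.** *Let $\alpha\ne\frac14$, and let $\lambda_C$ be the Casson invariant.*

1. *$\chi(HI_{red}(Y,K,\alpha))=4\lambda_C(Y)+4h(Y)$, independently of $K$ and $\alpha$.*
2. *In the setting of (1), $h(X,\mathcal T,\alpha)=4h(Y)-\frac12\sigma(K)$, and*
$$\sum_k D_0(X,\mathcal T,\alpha,k)\,t^{-k(1-4\alpha)}=2\operatorname{Lef}\big(HI_{red}(W,\Sigma,\alpha)\big)-8h(Y)+\sigma(K).$$
3. *The coefficient of $t^0$ in $\operatorname{Lef}(HI_{red}(W,\Sigma,\alpha))$ is twice the Lefschetz number of $W$ on the ordinary reduced instanton homology of $Y$. It is thus independent of $K$, $\Sigma$ and $\alpha$.*

**Corollary C.** *Let $(W,\Sigma)$ be a homology concordance from $(Y,K)$ to $(Y',K')$, with $\sigma_K(-1)\neq8h(Y)$. Then $\pi_1(W\setminus\Sigma)$ has a traceless $SU(2)$ representation that is non-abelian on both knot groups.*

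For null-homotopic $K$, Corollary C is [DS2, Theorem 6].

### Idea of the proof

Equivariant Floer homology is a rank one module over a polynomial ring in $x$. Modulo torsion, a cobordism map is therefore a single polynomial, its *divisor*, whose degree is the change in $h$.

We show that divisors of $-1$ surgery cobordisms are prime to $x$. A geometric argument reduces this to one cobordism $S^3\to P$. For that cobordism it follows because the Novikov variable has no square root. Divisibility by $x$ can then be transported along surgeries, starting from a knot that lies in a ball.

## 2. The results we use

Echeverria's flip symmetry gives $h(Y,K,\alpha)=h(Y,K,\frac12-\alpha)$, and the signature has the same symmetry. So assume $\alpha\le\frac14$. Fix any cone angle allowed in [I], or in [DS1] if $\alpha=\frac14$. We write $h(Y,K)$ for $h(Y,K,\alpha)$, and $U$ for an unknot in a ball.

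### Coefficients

A gauge transformation with instanton number $k$ and monopole number $l$ changes the index by $8k+4l$. It changes the energy by
$$k+2\alpha l=(1-4\alpha)k+\tfrac\alpha2(8k+4l).\tag{2}$$
Choose a representative connection for each critical point. Every trajectory then has an instanton number $k\in\mathbb Z$. We count it with weight $q^k$ in the field
$$\mathbb K=\mathbb Q(\!(q)\!).$$
By (2), counts of a fixed index converge in $\mathbb K$. Also by (2), after rescaling generators and maps by units, the coefficient systems of §1 and of [I, DISST] agree with this one up to extension of scalars. For [E] the extension is $q\mapsto t^{-(1-4\alpha)}$. Rescaling and extension of scalars do not affect $h$.

### The equivariant complex

A pair has a $\mathbb Z/4$-graded complex $(C,d)$ generated by the irreducible critical points. It also has one reducible $\theta$, and maps
$$v:C_*\to C_{*-2},\qquad\delta_1:C_1\to\mathbb K,\qquad\delta_2:\mathbb K\to C_{2}.$$
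Here $v$ is defined by holonomy along a base point of $K$. Up to a factor $\pm2$, it represents Echeverria's operator $u_K$. In these terms
$$h(Y,K)=\dim\operatorname{span}\{\delta_1v^j\}_{j\ge0}-\dim\operatorname{span}\{v^j\delta_2(1)\}_{j\ge0}.\tag{3}$$
The spans are taken in $H(C)^*$ and $H(C)$, and at most one of them is nonzero.

Let $\underline C$ be a second copy of $C$, shifted up one degree, and let $x$ have degree $-2$. The equivariant homology $\widehat H(Y,K)$ is the homology of $(C\oplus\underline C\oplus\mathbb K\theta)[x]$ with differential
$$\hat dz=-dz+x\underline z-\underline{vz}-\delta_1(z)\theta,\qquad \hat d\underline z=\underline{dz},\qquad \hat d\theta=-\underline{\delta_2(1)}.$$

### Cobordisms

Consider $f=(W,S,w):(Y,K)\to(Y',K')$, where:

- $W$ is negative definite and $H_1(W;\mathbb Z)=0$;
- $S$ is a connected oriented surface, with a marked path joining the base points;
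- $w\in H^2(W;\mathbb Z)$ is the determinant of the bundle, and $w=0$ unless stated otherwise.

Reducible instantons correspond to classes $\xi\equiv w\pmod 2$. Their indices are
$$\operatorname{ind}(\xi)=-2\xi^2-2\,\xi\cdot S-2g(S)+\sigma(K)-\sigma(K')-1.\tag{4}$$
Put $\eta=\sum\pm q^{-\xi^2/4}$, summed over the reducibles of index $-1$. When $[S]=0$, the sign is $(-1)^{((\xi-w)/2)^2}$.

Call $f$ *definite* if the minimal index is $-1$ and $\eta\ne0$. These are the negative definite pairs of [DS2], and they are closed under composition. By (4),
$$f\text{ is definite if }\ w=0,\quad [S]=0,\quad \sigma(K)-\sigma(K')=2g(S).\tag{5}$$

Facts (P1)–(P3) below are the basic formalism of [DS1, §§3–4] and [DS2, §2]. For general $\alpha$ see [I, §§2–3], [DISST, §7] and the summary in [IPT, §3]. A nonzero $w$ changes the list of reducibles but not the analysis.

**(P1)** There is a graded $\mathbb K[x]$-linear map $\widehat H(Y,K)\to\mathbb K(\!(x^{-1})\!)$ whose kernel is the torsion submodule. Its image $\mathfrak I(Y,K)$ is free of rank one, generated by a series with leading term $x^{-h(Y,K)}$.

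**(P2)** A definite cobordism induces a graded $\mathbb K[x]$-linear map on $\widehat H$. Up to a nonzero scalar, this map depends only on the cobordism and respects composition. On chains,
$$\underline z\mapsto\underline{\psi z},\qquad\theta\mapsto\eta\theta+\underline\zeta.$$
Here $\psi$ counts index zero instantons between irreducibles, and $\zeta$ counts those from $\theta$ to an irreducible. On $\mathfrak I$, the map is multiplication by an even series $\eta+O(x^{-2})$.

**(P3)** Reversing orientations dualizes the complex, so $h(-Y,-K)=-h(Y,K)$. The same cobordism read backwards, $f^\dagger:(-Y',-K')\to(-Y,-K)$, induces the transposed map.

We also use the following theorems.

**(P4)** $h(Y,K)$ is additive under connected sum [DS1, I]. Theorem A holds for knots contained in a ball [DS2, Theorem 7], [DISST, Proposition 7.9].

**(P5)** $h(Y)$ is additive [F1]. If $J\subset S^3$ has a genus one Seifert surface, then $h(S^3_{-1}(J))\le1$ [F2, Corollary 1].

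### Twists

An *$\varepsilon$-twist*, for $\varepsilon=\pm1$, is $\varepsilon$ surgery on an unknot.

Let $F(m,n)\subset S^3$ be the plumbing of two unknotted bands with framings $m$ and $n$, and let $J(m,n)$ be its boundary. Its Seifert matrix is $\left(\begin{smallmatrix}m&1\\0&n\end{smallmatrix}\right)$. The knot $J(0,n)$ is trivial and $J(1,1)$ is the left-handed trefoil. A $(-1)$-twist around one band raises its framing by one.

Fix $Q=J(-1,-n)$ with $n|1-\omega|^2>1$. Its Hermitian form is negative definite, so $\sigma(Q)=-2$ and $h(S^3,Q)=1$.

## 3. Divisors

Let $f:(Y,K)\to(Y',K')$ be definite. Its *divisor* $D(f)\in\mathbb K[x]$ is the monic polynomial such that the image of $\mathfrak I(Y,K)$ is $D(f)\,\mathfrak I(Y',K')$.

**Lemma 1.**

1. *$D(f'\circ f)=D(f')D(f)$ and $D(f^\dagger)=D(f)$.*
2. *$\deg D(f)=h(Y',K')-h(Y,K)$.*
3. *If this degree is $0$, then $D(f)=1$. If it is $1$, then $D(f)=x$.*

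*Proof.* Multiplicativity follows from (P2). Part 2 follows by comparing leading terms in (P1) and (P2).

The module $\mathfrak I$ is graded, so it is preserved by $x\mapsto-x$. Its generator with leading coefficient $1$ is unique, and hence is even or odd. By (P2), $D(f)$ is then even or odd, which proves part 3.

Finally, the universal coefficient theorem over $\mathbb K[x]$ identifies the homology of the dual complex, modulo torsion, with $\operatorname{Hom}(\mathfrak I,\mathbb K[x])$. So a map and its transpose have the same divisor. ∎

Define the defect
$$e(Y,K)=h(Y,K)+\tfrac12\sigma(K)-4h(Y).$$
We must show that it vanishes. The next lemma is the argument of [DS2, I], included for completeness.

**Lemma 2.** *If $(Y,K)$ and $(Y,K')$ are pairs and $K$ is homotopic to $K'$, then $e(Y,K)=e(Y,K')$.*

*Proof.* By (P4), summing with $Q$ does not change $e$. So we may assume $\sigma(K)=\sigma(K')$.

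A homotopy gives a generically immersed annulus in $[0,1]\times Y$. Blow up its double points. The proper transform $S$ is an embedded annulus, and each exceptional class $E_i$ occurs in $[S]$ with coefficient $0$ or $\pm2$.

For $\xi=2\sum n_iE_i$, formula (4) writes $\operatorname{ind}(\xi)+1$ as a sum of terms $8n_i^2$ or $8n_i^2\pm8n_i$. These are nonnegative. Only $\xi=0$ contributes to the constant term of $\eta$, so $\eta\ne0$. The cobordism is therefore definite, and Lemma 1 gives $h(Y,K)\le h(Y,K')$. The reverse inequality follows by symmetry. ∎

Let $L\subset Y$ be a link whose pairwise linking numbers vanish. Write $Y_L$ for $-1$ surgery on all its components. The trace of this surgery, with the annulus $[0,1]\times U$, is a cobordism $(Y,U)\to(Y_L,U)$. It is definite by (5), and we write $D(Y,L)$ for its divisor. By Lemma 1 and (P4),
$$D(Y,L\cup L')=D(Y,L)\,D(Y_L,L'),\qquad \deg D(Y,L)=4h(Y_L)-4h(Y).\tag{6}$$
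In particular, $D(Y,L)=1$ when $L$ is an unlink.

Suppose $L'$ is obtained from $L$ by a $(-1)$-twist along an unknot $c$ having linking number zero with each component. Attaching the handles of $L\cup c$ in the two possible orders shows that
$$D(Y,L)\ \text{ divides }\ D(Y,L\cup c)=D(Y,L').\tag{7}$$

## 4. The Poincaré sphere

Put $\Pi=D(S^3,J(1,1))$. By (6), it has degree $4$.

**Proposition 3.** *$x$ does not divide $\Pi$.*

This is the only place where we examine moduli spaces directly. We use the standard transversality, compactness and gluing theory, as in [KM1, I]. The index of a broken solution is the sum of:

- the indices of its pieces;
- the dimensions of the stabilizers at the breaking points;
- at least $4$ for each bubble.

For generic data, an irreducible piece on a cobordism has index at least $0$, or at least $-1$ in a one-parameter family. A nonconstant trajectory has index at least $1$.

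*Proof.* Let $W:S^3\to P$ be the trace defining $\Pi$. Let $Z$ be $0$ surgery on the trefoil. Let $V:P\to Z$ be the cobordism in Floer's surgery triangle, obtained by attaching a $(-1)$-framed handle along a meridian of the trefoil.

Give $V$ and $Z$ the bundles with $w_2\ne0$, and use determinant one gauge transformations. There are no reducible flat connections on $Z$. So every instanton with a limit on $Z$ is irreducible.

**Step 1: the complexes.** Let $M$ be $P$ or $Z$. It has exactly two irreducible projectively flat connections. They are nondegenerate, and their gradings differ by $4$ [FS, BD]. Let $C(M)$ be the ordinary Floer complex over $\mathbb K$, with the weights $q^k$.

Since $\pi_1(M\setminus U)=\pi_1(M)*\mathbb Z$, each of these connections gives a Morse–Bott critical $2$-sphere for $(M,U)$. The sphere is the conjugacy class of the meridional holonomy. Choose a small perturbation restricting to a Morse function with two critical points on each sphere. Then $C(M,U)$ has four generators, all of the same parity. Thus none of these complexes has trajectories of index $1$ between irreducibles, and $d=0$ in all of them.

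By (P4), $h(P,U)=4$. By (3), the generators of $C(P,U)$ are therefore odd and $\delta_2=0$. Moreover, $\delta_1,\delta_1v,\delta_1v^2,\delta_1v^3$ form a basis of the dual space. So $\widehat H(P,U)$ is generated by $\underline C$ and $\theta$, subject to
$$x\underline z=\underline{vz}+\delta_1(z)\theta.\tag{8}$$

Choose $z_0$ with $\delta_1v^jz_0=0$ for $j<3$ and $\delta_1v^3z_0=1$. The elements $x^j\underline{z_0}=\underline{v^jz_0}$, for $j\le3$, form a basis of $\underline C$. Also $x^4\underline{z_0}=\underline{v^4z_0}+\theta$. Hence $\widehat H(P,U)$ is cyclic of rank one, and so it is free.

Since $\widehat H(S^3,U)=\mathbb K[x]\theta$, we obtain
$$\mathcal M:=\widehat H(P,U)\big/\mathbb K[x]\,(\theta+\underline{\zeta_W})\ \cong\ \mathbb K[x]/(\Pi).$$

**Step 2: a map $\mathcal M\to C(Z,U)$.** Make $C(Z,U)$ a $\mathbb K[x]$-module by letting $x$ act as $v$.

The construction in (P2) applies to $V$ with its trivial annulus. It has fewer boundary terms here, because neither $V$ nor $Z$ carries a reducible. It gives a map $\psi:C(P,U)\to C(Z,U)$ and an element $\zeta_V\in C(Z,U)$. As $d=0$, the chain map identity reads
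$$v\psi(z)=\psi(vz)+\delta_1(z)\zeta_V.$$
Its three terms count the ends of the index two moduli spaces cut down by holonomy. These ends are breakings on $Z$, at an irreducible on $P$, and at $\theta$. By (8), the rule $\underline z\mapsto\psi z$, $\theta\mapsto\zeta_V$ defines a module map
$$\Psi:\widehat H(P,U)\to C(Z,U).$$

By the composition law, $\Psi(\theta+\underline{\zeta_W})$ counts index zero instantons on $W\cup V$ with incoming limit $\theta$. Each coefficient of this count is independent of the metric, since there are no index $1$ trajectories at either end.

The meridional handle splits off a summand $\overline{\mathbb{CP}}{}^2$ of $W\cup V$. It is disjoint from the annulus, and $w_2\neq0$ on it. Stretch the neck. An instanton on this summand has $-p_1\ge1$, so its index is $-2p_1-3\ge-1$. The piece on the other side is irreducible. Any limit therefore has index at least $-1+3+0=2$.

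So each index zero moduli space is empty for a sufficiently long neck. Hence $\Psi(\theta+\underline{\zeta_W})=0$, and $\Psi$ factors through $\mathcal M$.

**Step 3: comparison with the ordinary theory.** Let $B\subset[0,1]\times M$ be a standard disc bounded by $\{1\}\times U$. Counting index zero instantons singular along $B$, with irreducible limits, gives
$$\phi_M:C(M)\to C(M,U).$$
Let $\psi^0:C(P)\to C(Z)$ be the ordinary map of $V$. We claim that, up to a nonzero scalar,
$$\psi\,\phi_P=\phi_Z\,\psi^0.\tag{9}$$

The two sides come from two decompositions of the pair $(V,B)$. Join the two broken metrics by a path, and consider the parametrized moduli spaces of index zero. It suffices to exclude breaking at reducibles.

- Breaking at the trivial connection on $P$ gives total index at least $1+3-1=3$. This includes limits containing the reducible on $([0,1]\times P,B)$, whose index is $-1$.
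- Any other breaking at a reducible occurs at $\theta$ on $(P,U)$, at an endpoint of the path. The adjacent pieces are irreducible, so the total index is at least $0+1+0=1$.

Neither can occur in index zero. The same counts show that the spaces defining $\phi_P$ are compact. This proves (9).

The ordinary Floer homology of $S^3$ vanishes. By Floer's exact triangle [BD, Sc], $\psi^0$ is therefore an isomorphism; the weights only multiply its two nonzero entries by powers of $q$. So the image of $\Psi$ contains the graded submodule
$$N:=\mathbb K[x]\cdot\phi_Z(C(Z)).$$

**Step 4: $N\ne0$.** This is the usual Morse–Bott calculation for a disc; compare [KM2, §8].

The complement of $B$ is $[0,1]\times Z$ with a $1$-handle attached. Its flat connections with a given incoming limit $a$ form a $2$-sphere. Restriction to the outgoing end identifies this sphere with the critical sphere of $a$. These solutions are unobstructed, because their obstruction space embeds in the second twisted orbifold cohomology, which is $H^2(Z;\operatorname{ad}a)=0$.

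For a small perturbation, the solutions in this homotopy class that end at a given critical point form its stable manifold in the sphere. For the maximum, this is one regular point. Every other index zero class with the same limits has a different instanton number. Hence the coefficient of the maximum in $\phi_Z(a)$ contains a term $\pm q^j$, and $N\ne0$.

**Step 5: a square root of $\pm q$.** We use the degree four involution of [BD].

Choose an automorphism $\gamma$ of the adjoint bundle of $Z$ that does not lift to a determinant one gauge transformation. Take it to be the identity on the ball containing $U$. Its obstruction class generates $H^1(Z;\mathbb Z/2)$ and pairs nontrivially with $w_2$. The bundle it defines on $S^1\times Z$ therefore has $p_1\equiv2\pmod4$.

Thus $\gamma$ has instanton number in $\frac12+\mathbb Z$ and monopole number $0$. In particular, it preserves gradings modulo $4$.

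Twist the product cobordism by $\gamma$ at one end. It induces maps $\iota_0$ on $C(Z)$ and $C(Z,U)$ with matrix entries in $q^{1/2}\mathbb K$. Since $\gamma^2$ lifts, $\iota_0^2=\pm1$. By functoriality, $\iota_0$ commutes up to sign with $v$ and with $\phi_Z$. These identities hold on chains because $d=0$.

Therefore $\iota=q^{1/2}\iota_0$ is a $\mathbb K$-linear, degree preserving map with
$$\iota^2=\pm q,\qquad \iota N=N,\qquad \iota(xN)=xN.$$
Neither $q$ nor $-q$ is a square in $\mathbb K$. So every finite dimensional space on which $\iota$ acts is a vector space over a quadratic extension of $\mathbb K$, and has even dimension over $\mathbb K$.

**Step 6: conclusion.** The module $N$ is a subquotient of $\mathbb K[x]/(\Pi)$, so it is cyclic. Hence $\dim N/xN\le1$. This dimension is even by Step 5, so $x$ is invertible on $N$.

Now $N\ne0$ and $x$ has degree $-2$, so $N$ is nonzero in two different degrees. Each of those graded pieces has even dimension. Thus $\dim N\ge4=\deg\Pi$.

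It follows that $N\cong\mathbb K[x]/(\Pi)$. Since $x$ is invertible on $N$, it does not divide $\Pi$. ∎

**Lemma 4.** *If $L$ is a split union of $r$ left-handed trefoils, then $D(S^3,L)=\Pi^r$.*

*Proof.* For a definite cobordism $f$ and a pair $\mathcal A$, let $f\#\mathcal A$ be the sum of $f$ with the product cobordism of $\mathcal A$, taken along the marked paths. It is definite.

Let $f:\mathcal A\to\mathcal B$ and $f':\mathcal A'\to\mathcal B'$ be definite. Performing them in either order gives the same cobordism, so
$$D(f\#\mathcal B')\,D(\mathcal A\#f')=D(\mathcal B\#f')\,D(f\#\mathcal A').$$
Suppose $f'$ raises $h$ by $0$ or $1$. By additivity of $h$ and Lemma 1(3), the two divisors involving $f'$ are equal. Hence
$$D(f\#\mathcal A')=D(f\#\mathcal B').\tag{10}$$

There is a chain of such cobordisms
$$(S^3,U)\to(S^3,Q)\to\dots\to(S^3,\#^4Q)\to(P,U).$$
The first four come from the genus one Seifert surface of $Q$. They are definite by (5), and each raises $h$ by one.

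For the last, unknot $\#^4Q$ by four $(-1)$-twists around bands. Then attach the punctured negative definite $E_8$ plumbing, whose outgoing boundary is $P$. The resulting annulus is null-homologous. Choose $w$ in the $E_8$ summand with $w^2=-4$.

Every $\xi\equiv w\pmod 2$ has $\xi^2\le-4$, and equality forces $\xi$ to lie in the $E_8$ summand. By (4), the minimal index is $8-8-1=-1$. All signs in $\eta$ are positive, because $E_8$ is even. So this cobordism is definite, and it has $h=4$ at both ends.

By (10), $D(f\#(P,U))=D(f)$ for every definite $f$. Hence $D(\#^jP,J(1,1))=\Pi$ for all $j\ge0$, where the trefoil lies in a ball. Now apply (6). ∎

## 5. All surgery cobordisms

We need two elementary facts about Seifert surfaces. The first is the boundary link argument familiar from the theory of the Casson invariant [Sa].

**Lemma 5.** *Let $F$ be a Seifert surface of a knot in a homology sphere $Y$. There are disjoint Seifert surfaces $F_0,G_1,\dots,G_r\subset S^3$ such that $\pm1$ surgeries on the knots $\partial G_i$ turn $(S^3,F_0)$ into $(Y,F)$.*

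*Proof.* There is a sequence of $\pm1$ surgeries on knots leading from $Y$ to $S^3$ through homology spheres [Sa]. A Seifert surface can be shrunk into a thin neighbourhood of a graph. So at each stage we may isotope the next surgery knot, together with a Seifert surface for it, off $F$ and off the surfaces already chosen.

After the surgery, the new surface is a Seifert surface for the core of the surgery torus. Surgery on this core with the opposite sign undoes the step. On reaching $S^3$ we have the required surfaces. ∎

Call a surface in $S^3$ *standard* if it is a split union of boundary connected sums of surfaces $F(m,n)$.

**Lemma 6.** *Fix $\varepsilon=\pm1$. Any disjoint union $G$ of Seifert surfaces of knots in $S^3$ can be made standard by a sequence of $\varepsilon$-twists along unknots disjoint from it. If $\varepsilon=-1$, one can arrange that all the parameters $m,n$ are positive.*

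*Proof.* Draw each component as a disc with bands attached in interlocking pairs. Since $G$ is orientable, we may take the bands to be flat apart from full twists. Changing crossings of bands, together with isotopy, makes the surface standard.

A crossing of two bands is a right-handed half twist about one axis and a left-handed half twist about the perpendicular axis. So for either $\varepsilon$, one of the two small circles around the bands has the property that $\varepsilon$ surgery on it changes the crossing. The only other effect is to add full twists to the bands.

If $\varepsilon=-1$, further twists around single bands make all framings positive. ∎

**Proposition 7.** *For every knot $J$ in every homology sphere $Y$, the polynomial $D(Y,J)$ divides a power of $\Pi$. In particular, $x\nmid D(Y,J)$.*

*Proof.* We treat three cases in turn.

**Case 1: a link $L\subset S^3$ bounding $r$ disjoint genus one Seifert surfaces.** By Lemma 6 and (7), $D(S^3,L)$ divides $D(S^3,L')$, where $L'$ is a split union of knots $J(m_i,n_i)$ with $m_i,n_i\ge1$.

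The link $L'$ is obtained from $r$ split left-handed trefoils by $(-1)$-twists. So $\Pi^r$ divides $D(S^3,L')$, by Lemma 4 and (7). On the other hand, (6) and (P5) give
$$\deg D(S^3,L')=4\sum_i h\big(S^3_{-1}(J(m_i,n_i))\big)\le4r.$$
Hence $D(S^3,L')=\Pi^r$, and $D(S^3,L)$ divides $\Pi^r$.

**Case 2: any boundary link $L\subset S^3$.** By Lemma 6 and (7), we may assume that $L$ bounds a standard surface whose summands $F(m_i,n_i)$ have $m_i\ge1$.

Replace every $m_i$ by $0$. The boundary becomes an unlink $L_0$. Let $c$ be the unlink consisting of $m_i$ parallel circles around the first band of the $i$th summand, for all $i$. Twisting along $c$ turns $L_0$ back into $L$. By (6),
$$D(S^3,L)=D(S^3,L_0\cup c)=D(S^3_{L_0},c),\qquad S^3_{L_0}\cong S^3.$$

The components of $c$ bound disjoint discs. Each disc meets $L_0$ in two points of opposite sign on one component. These pairs of points do not interlace on $L_0$, because they are the ends of parallel cocores of one band, or of cocores in different summands. So we can join each pair by an arc of $L_0$, with the arcs nested or disjoint.

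Tube each disc along its arc, using thinner tubes for longer arcs. This gives disjoint genus one Seifert surfaces for $c$ in the complement of $L_0$, and hence in $S^3_{L_0}$. By Case 1, $D(S^3,L)$ divides a power of $\Pi$.

**Case 3: a knot $J\subset Y$.** By Lemma 5, there is a boundary link $J\cup L_+\cup L_-\subset S^3$ such that $+1$ surgery on $L_+$ and $-1$ surgery on $L_-$ give $(Y,J)$. Let $Y_+$ be the result of the surgery on $L_+$ alone. Let $L^*\subset Y_+$ be the link of cores, so that $(Y_+)_{L^*}=S^3$.

Compute $D(Y_+,L^*\cup L_-\cup J)$ in two orders, using (6):
$$D(Y_+,L_-)\,D(Y,J)\,D(Y_J,L^*)=D(Y_+,L^*)\,D(S^3,L_-\cup J).$$
The trace $Y_+\to S^3$ is the trace of $-1$ surgery on the mirror image $\overline{L_+}$, read backwards. By Lemma 1, $D(Y_+,L^*)=D(S^3,\overline{L_+})$. So both factors on the right divide powers of $\Pi$, by Case 2, and therefore so does $D(Y,J)$.

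The last assertion now follows from Proposition 3. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** By (P3), $e(-Y,-K)=-e(Y,K)$. It therefore suffices to prove $e(Y,K)\ge0$ for every pair.

*Making the form definite.* Let $F$ be a Seifert surface for $K$, of genus $g$. Lowering the framing of each of its $2g$ bands by $a$ adds $-a|1-\omega|^2I$ to the Hermitian form. It changes $K$ only by a homotopy. Taking $a$ large and applying Lemma 2, we may assume that the form is negative definite. Then $\sigma(K)=-2g$.

*Moving $F$ into a ball.* Present $(Y,F)$ as in Lemma 5. Apply Lemma 6, with $\varepsilon=+1$, to $F_0\cup G_1\cup\dots\cup G_r$. Each twisting curve misses the $G_j$, so its Seifert framing is unchanged by the surgeries on the $\partial G_j$.

Performing those surgeries at each stage gives homology spheres
$$Y=Y_0,\ Y_1,\ \dots,\ Y_n,$$
each containing a copy of $F$. Here $Y_{i+1}$ is $+1$ surgery on a knot $c_i\subset Y_i\setminus F$. In $Y_n$, the surface $F$ lies in a ball.

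Let $\ell$ be the vector of linking numbers of $c_i$ with a basis of $H_1(F)$. Surgery on $c_i$ adds $-|1-\omega|^2\ell\ell^T$ to the Hermitian form, so the form stays negative definite. Thus each $K_i=\partial F\subset Y_i$ defines a pair, and $\sigma(K_i)=-2g$.

*The cobordisms.* Let $U$ bound a small disc in $F$. Remove this disc and push the rest of $F$ into $[0,1]\times Y_i$, to obtain
$$s_i:(Y_i,U)\to(Y_i,K_i).$$
The manifold $Y_i$ is $-1$ surgery on the core of the surgery torus in $Y_{i+1}$. The trace of this surgery contains $[0,1]\times F$. Equip it with the annulus $[0,1]\times U$ or $[0,1]\times\partial F$, to obtain
$$u_i:(Y_{i+1},U)\to(Y_i,U),\qquad r_i:(Y_{i+1},K_{i+1})\to(Y_i,K_i).$$
All these cobordisms are definite by (5).

The surfaces of $s_i\circ u_i$ and $r_i\circ s_{i+1}$, with their marked paths, are isotopic inside $[0,1]\times F$. Therefore
$$D(s_i)\,D(u_i)=D(r_i)\,D(s_{i+1}).\tag{11}$$

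*The divisor of $s_n$.* Choose nested subsurfaces $F^{(0)}\subset\dots\subset F^{(g)}=F$, where $F^{(0)}$ is the small disc and $F^{(j)}$ has genus $j$ and connected boundary. The Hermitian form of $F^{(j)}$ is a restriction of that of $F$, so it is negative definite.

In $Y_n$ these surfaces lie in a ball. So (P4) gives
$$h(Y_n,\partial F^{(j)})=4h(Y_n)+j.$$
Hence $s_n$ is a composite of $g$ definite cobordisms, each raising $h$ by one. By Lemma 1, $D(s_n)=x^g$.

*Conclusion.* By Proposition 7, $x\nmid D(u_i)$. Descending induction in (11) shows that $x^g$ divides $D(s_0)$. Thus
$$h(Y,K)-4h(Y)=\deg D(s_0)\ge g=-\tfrac12\sigma(K).$$
This says that $e(Y,K)\ge0$. ∎

**Proof of Corollary B.** Herald's formula, in the form given in [E], is $\chi(HI)=4\lambda_C(Y)+\frac12\sigma(K)$. Adding Theorem A gives part 1. Substituting Theorem A in (1) gives part 2.

For part 3, zero surgery on $\mathcal T$ has as a cross-section the zero surgery on $K$, whose first Betti number is one. So [M, Theorems 1.6 and 1.7] apply and give
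$$\lambda_{FO}(X,\mathcal T,\alpha)=8\lambda_{FO}(X)+\sigma(K).$$
Anvari's formula [An], in the conventions of [E], is
$$\lambda_{FO}(X)=\tfrac12\operatorname{Lef}(HI_{red}(W))-h(Y).$$
Comparing these two formulas with the coefficient of $t^0$ in part 2 gives the claim. ∎

**Proof of Corollary C.** By [DS1, Theorem 1.17], such a representation exists whenever $h(Y,K,\frac14)\ne0$. By Theorem A, this is the condition $\sigma_K(-1)\ne8h(Y)$. ∎

The argument determines the Euler characteristic of $HI_{red}(Y,K,\alpha)$. It does not decide whether the reduced groups themselves are independent of $K$.
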